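\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\B{{\mathbb B}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\CC{{\mathcal C}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Riemann maps of almost complex balls by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coupet, Gaussier and Sukhov on the
Riemann map of the unit ball with a nearly standard almost complex structure.
An explicit holomorphic change of variables makes the boundary condition for
stationary discs linear. The discs are then obtained from one contraction, and
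the maximum principle shows that there are no others.
\end{abstract}

\maketitle

\section*{Introduction}

Stationary discs are the basic tool in L.~Lempert's work \cite{Le} on strictly
convex domains. In the formulation of A.~Tumanov \cite{Tu}, a holomorphic disc
$f$ attached to a hypersurface is stationary if it has a nonzero holomorphic
lift $(f,g)$ to the cotangent bundle such that $\zeta^{-1}g(\zeta)$ is conormal
to the hypersurface for $|\zeta|=1$. In a strictly convex domain, the stationary
discs centred at a point foliate the complement of that point. Replacing each
disc by its linear part sends the domain onto a circled one, and the resulting
map is called the Riemann map.

B.~Coupet, H.~Gaussier and A.~Sukhov \cite[Theorem~1]{CGS} carried this
construction over to small almost complex perturbations of the unit ball. Their
Riemann map is a diffeomorphism off the origin, smooth up to the boundary. It is
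linear on stationary discs, and it turns biholomorphisms fixing the origin into
linear maps. Their proof, also presented in \cite{CGS3}, goes through a
nonlinear Riemann--Hilbert problem. One computes its partial indices by a matrix
factorization, applies J.~Globevnik's theorem \cite{Gl} and the implicit function
theorem near each linear disc, and glues the local families. Other domains were
treated by linearizing the same problem, by A.~Spiro and A.~Sukhov \cite{SS} and
by G.~Patrizio and A.~Spiro \cite{PS}.

Here we prove the theorem of \cite{CGS} (Theorem~\ref{main} below) from a single
identity. In a suitable coframe, and with $f=\zeta u$, the boundary condition
says that $|u|=1$ and that $g$ is a real multiple of $\bar u$. Hence
$$
(g\cdot u)\,u=\bar g\quad\text{on the unit circle},
$$
where $g\cdot u=\sum g_ju_j$. The left side is a holomorphic polynomial in
$(u,g)$. For the standard structure this shows at once that $g$ is constant. In
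general we take the left side as a new unknown. The boundary condition becomes
linear, and one contraction gives all the discs (Section~2). Subtracting two
copies of the identity gives a function to which the maximum principle applies
(Section~3). This proves uniqueness among all centred stationary discs, with
lifts merely continuous up to the boundary. The theorem needs uniqueness in this
form, whereas the implicit function theorem sees only the discs close to linear
ones. Finally, rotation symmetry gives both the foliation and its boundary
smoothness (Section~4). No partial indices, gluing or boundary regularity
theory are used.

Several ingredients have known sources. The identity is an explicit form, for
the sphere, of the reflection introduced by S.~Webster \cite{We}. Pairing a
difference of lifts with a difference of discs comes from Lempert's uniqueness
argument \cite{Le}, and absorbing errors by a bounded plurisubharmonic weight is
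the idea of Uchiyama's lemma \cite{Ni}. Lemma~\ref{schwarz} uses E.~Chirka's
function \cite[Lemma~1.4]{IR}. Deducing regularity from smooth dependence on a
parameter is a device familiar from S.~Angenent's work \cite{An}.

\section{Preliminaries}

\subsection{Perturbations of the standard structure}
We write $\Delta$ for the unit disc, $\B$ and $\SS$ for the unit ball and sphere
of $\C^n$, and $J_0$ for the standard structure. Smooth means $\CC^\infty$. A
\emph{perturbation} of $J_0$ is a smooth one-parameter family $(J_\lambda)$ of
almost complex structures on a neighbourhood of $\bar\B$, equal to $J_0$ when
$\lambda=0$. As in \cite[Section~2.3]{CGS} we assume $J_\lambda(0)=J_0$;
Remark~\ref{normal} removes this normalization.

For small $\lambda$, the $(1,0)$-forms of $J=J_\lambda$ are spanned by the
entries of $dz-A(z)\,d\bar z$, where $A$ is a smooth matrix function with
$A(0)=0$. We multiply $A$ by a fixed cutoff function, equal to $1$ near $\bar\B$
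and supported in $\{|z|<2\}$. This defines $J$ on all of $\C^n$. The number
$$
\eps=\|A\|_{\CC^3(\C^n)}
$$
tends to $0$ with $\lambda$. \emph{From now on $\eps$ is assumed smaller than a
constant depending only on $n$.} The constants in $O(\cdot)$ also depend only
on $n$.

We use two classical facts. Recall that $W^{1,4}(\Delta)$ embeds in
$\CC(\bar\Delta)$.
\begin{itemize}
\item[(F1)] The Cauchy transform
$T\psi(\zeta)=\frac1\pi\iint_\Delta\psi(\tau)(\zeta-\tau)^{-1}\,d^2\tau$ is
bounded from $L^4(\Delta)$ to $W^{1,4}(\{|\zeta|<2\})$. One has
$(T\psi)_{\bar\zeta}=\psi$ on $\Delta$, and $T\psi$ is holomorphic off
$\bar\Delta$ and vanishes at infinity \cite[Chapter~I]{Ve}.
\item[(F2)] A pseudoholomorphic disc of class $W^{1,4}$ in a smooth almost
complex manifold is smooth on $\Delta$ \cite[Theorem~B.4.1]{MS}.
\end{itemize}
As in \cite{CGS3}, pseudoholomorphic maps between open manifolds are understood
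to be smooth. By interior elliptic regularity this is no restriction for
$\CC^1$ maps.

\subsection{The cotangent bundle and stationary discs}
Let $\partial_J$ be the $(1,0)$-part of $d$, and put
$$
\omega^k=\partial_Jz^k+z^k\sum_j z^j\,\partial_J\bar z^j,\qquad k=1,\dots,n.
$$
Since $\omega-dz$ is $O(\eps)$ in $\CC^3$, this is a frame of $(1,0)$-forms. It
is chosen so that $\bar z\cdot\omega=\partial_J|z|^2$ at points of $\SS$. We
identify a real covector with the $(1,0)$-form $t\cdot\omega$ of which it is the
real part. In the coordinates $(z,t)$, the conormal bundle of $\SS$ is then
independent of $J$:
$$
\Sigma=\{(z,c\bar z):\ |z|=1,\ c\in\R\}.
$$

The tautological form $\Theta=t\cdot\omega$ satisfies
\begin{equation}\label{dtheta}
d\Theta=\sum_k(dt_k-\beta_k)\wedge\omega^k+t\cdot(d\omega)^{2,0}+\nu,
\qquad \nu=t\cdot(d\omega)^{0,2},
\end{equation}
where the $(0,1)$-forms $\beta_k$ are defined by
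$t\cdot(d\omega)^{1,1}=-\sum\beta_k\wedge\omega^k$. The \emph{canonical lift}
$\tilde J$ is the almost complex structure on the cotangent bundle whose
$(1,0)$-forms are spanned by the $\omega^k$ and the $dt_k-\beta_k$. These forms
are exactly the contractions of $d\Theta$ with vectors lying over
$(1,0)$-vectors. So $\tilde J$ does not depend on the frame, and the cotangent
lift of a biholomorphism is a biholomorphism. A disc $(f,g)$ is
$\tilde J$-holomorphic if and only if
\begin{equation}\label{system}
f_{\bar\zeta}=A(f)\,\overline{f_\zeta},\qquad
g_{\bar\zeta}=B(f,g)\,\overline{f_\zeta}.
\end{equation}
Here the matrix $B(z,t)$, which represents $\beta$, is complex linear in $t$,
with coefficients that are $O(\eps)$ in $\CC^2$.

\begin{definition}
A \emph{stationary pair} is a continuous map
$(f,g):\bar\Delta\to\bar\B\times\C^n$, $\tilde J$-holomorphic on $\Delta$, such
that $g\not\equiv0$ and $(f,\zeta^{-1}g)\in\Sigma$ on $\partial\Delta$. We then
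call $f$ a \emph{stationary disc}. The pair and the disc are \emph{centred} if
$f(0)=0$.
\end{definition}

If $(f,g)$ is a stationary pair and $m$ is an automorphism of $\Delta$, then
\begin{equation}\label{moebius}
\bigl(f\circ m,\ (g\circ m)/m'\bigr)
\end{equation}
is a stationary pair. Indeed $B$ is complex linear in $t$, and $\zeta m'/m>0$ on
$\partial\Delta$.

\begin{remark}
The complete lift $\hat J$ is defined by
$\Re d\Theta(\hat J\cdot,\cdot)=-\Im d\Theta$, while (\ref{dtheta}) gives
$\Re d\Theta(\tilde J\cdot,\cdot)=-\Im d\Theta+2\Im\nu$. At a covector $p$ the
last term equals $-\frac12\,p\circ JN_J$, where $N_J$ is the Nijenhuis tensor.
Thus $\tilde J$ is I.~Sat\^o's lift (see \cite{YI}), the one used in the theory
of stationary discs \cite{CGS3,PS}. The arXiv version of \cite{CGS} writes the
equation with $\hat J$ and treats it as a determined system. Taken literally,
the $\hat J$-equation consists of (\ref{system}) and the algebraic condition
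$\nu((f,g)_{\bar\zeta},\cdot)=0$, so our uniqueness statements cover its
solutions too. This extra condition cannot be required for existence. For $n=2$,
imposing it at the centres of the discs of Section~2 forces $N_J(0)=0$.
\end{remark}

\subsection{Levi forms and the Schwarz lemma}
For a real function $\phi$ on an open subset of $\C^k$, let
$L_\phi(\xi)=\sum\phi_{j\bar l}\,\xi^j\bar\xi^l$ be its standard Levi form.

\begin{lemma}\label{levi}
Let $V$ be a smooth solution of $V_{\bar\zeta}=M(V)\overline{V_\zeta}$ with
values in $\C^k$, where $M$ and $\phi$ are smooth. At each point where
$|M(V)|\le1/2$,
$$
(\phi\circ V)_{\zeta\bar\zeta}\ \ge\ L_\phi(V_\zeta)
-C_k\bigl(|M|\,|D^2\phi|+|DM|\,|D\phi|\bigr)|V_\zeta|^2 .
$$
\end{lemma}

\begin{proof}
Differentiating the equation gives
$V_{\zeta\bar\zeta}=(M\circ V)_\zeta\overline{V_\zeta}
+M\,\overline{V_{\zeta\bar\zeta}}$, so
$|V_{\zeta\bar\zeta}|\le C_k|DM|\,|V_\zeta|^2$. In the chain rule for
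$(\phi\circ V)_{\zeta\bar\zeta}$, each term other than $L_\phi(V_\zeta)$ contains
either $V_{\zeta\bar\zeta}$ and a first derivative of $\phi$, or
$V_{\bar\zeta}$ and a second derivative of $\phi$, up to conjugation.
\end{proof}

\begin{lemma}\label{schwarz}
Let $f:\bar\Delta\to\C^n$ be continuous and $J$-holomorphic on $\Delta$, with
$f(0)=0$ and $|f|\le1$ on $\partial\Delta$. Then $u=f/\zeta$ extends continuously
by $u(0)=f_\zeta(0)$, and $|f|\le1$, $|u|\le3$ on $\bar\Delta$.
\end{lemma}

\begin{proof}
The first assertion holds because $A(0)=0$ gives $f_{\bar\zeta}(0)=0$. The
function $\phi=\log|z|+|z|$ has $L_\phi(\xi)\ge|\xi|^2/(4|z|)$. Since $A$ is
supported in $\{|z|<2\}$ and is $O(\eps|z|)$, the error term in
Lemma~\ref{levi} is $O(\eps)|f_\zeta|^2/|f|$. Hence
$\phi(f)-\log|\zeta|=\log|u|+|f|$ is subharmonic on $\Delta\setminus\{0\}$. It is
bounded above, so by the maximum principle it is at most $1$. Thus $|u|\le e$ and
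$\phi(f)\le1$, and the latter means $|f|\le1$.
\end{proof}

\section{Existence of stationary discs}

\subsection{Straightening the conormal bundle}
To a centred pair $(f,g)$ we associate $X=(u,g)$, where $f=\zeta u$. On
$\Delta\setminus\{0\}$ the system (\ref{system}) becomes
\begin{equation}\label{inner}
X_{\bar\zeta}=E(\zeta,\bar\zeta/\zeta,X)\,\overline{(u+\zeta u_\zeta)},
\end{equation}
where
$$
E(\zeta,\tau,u,g)=
\begin{pmatrix}
\int_0^1\bigl(A_z(s\zeta u)\,u+\tau A_{\bar z}(s\zeta u)\,\bar u\bigr)\,ds\\[3pt]
B(\zeta u,g)
\end{pmatrix}.
$$
For $\tau=\bar\zeta/\zeta$ the upper block is just $A(\zeta u)/\zeta$. The matrix
$E$ is smooth, affine in $g$, and $O(\eps)$ in $\CC^2$ on bounded sets. Its upper
block does not involve $g$.

The boundary condition becomes
\begin{equation}\label{conormal}
|u|=1,\qquad g=c\,\bar u\quad\text{with $c$ real}.
\end{equation}
Then $c=g\cdot u$, and therefore
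\begin{equation}\label{reflection}
h(X)=\bar g\quad\text{on }\partial\Delta,\qquad\text{where }\
h(u,g)=(g\cdot u)\,u .
\end{equation}
On the open set $G=\{(p,q)\in\C^n\times\C^n:\Re\,(p\cdot q)>0\}$ consider the
holomorphic map
$$
K(p,q)=\bigl(p/\sqrt{p\cdot q},\ q\bigr),
$$
with the principal branch of the root. It has the left inverse
$(u,g)\mapsto(h(u,g),g)$, so $dK$ is invertible. Moreover
$K(\bar q,q)=(\bar q/|q|,q)$. Hence $X=K(p,q)$ satisfies (\ref{conormal}), with
$c=|g|$, as soon as the \emph{linear} condition $p=\bar q$ holds.

\subsection{Construction of the discs}

\begin{proposition}\label{exist}
For each $w\in\SS$ there is a centred stationary pair
$(f_w,g_w)=(\zeta u_w,g_w)$ with $g_w(0)=\bar w$, and with $g_w=|g_w|\bar u_w$ on
$\partial\Delta$. The map $w\mapsto X_w=(u_w,g_w)$ is smooth from $\SS$ to
$\CC(\bar\Delta,\C^{2n})$. The difference $X_w-(w,\bar w)$ and its first two
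derivatives in $w$ are $O(\eps)$.
\end{proposition}

\begin{proof}
Put $\psi^*(\zeta)=\overline{\psi(1/\bar\zeta)}$. For
$\psi_1,\psi_2\in L^4(\Delta,\C^n)$ let
$$
R(\psi_1,\psi_2)=\Bigl(T\psi_1+(T\psi_2)^*-\overline{T\psi_2(0)},\ \
T\psi_2+(T\psi_1)^*-T\psi_2(0)\Bigr).
$$
By (F1), $R$ is a bounded real linear operator from $L^4$ to $W^{1,4}(\Delta)$.
The starred terms are holomorphic on $\Delta$ and vanish at $0$, and
$\psi^*=\bar\psi$ on $\partial\Delta$. So $P=(p,q)=(w,\bar w)+R(\psi_1,\psi_2)$
satisfies
$$
P_{\bar\zeta}=(\psi_1,\psi_2),\qquad p=\bar q\ \text{ on }\partial\Delta,\qquad
q(0)=\bar w .
$$

Fix $\delta=\delta(n)>0$ such that all maps $P$ within distance $2\delta$, in
$W^{1,4}$, of one of the constants $(w,\bar w)$ take their values in a fixed
compact subset of $G$. For such $P$ and $X=K(P)$, equation (\ref{inner}) reads
$$
P_{\bar\zeta}=H(P):=dK(P)^{-1}E(\zeta,\bar\zeta/\zeta,X)\,
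\overline{(u+\zeta u_\zeta)} .
$$
The right side has the form
$H_0(\zeta,\bar\zeta/\zeta,P)+H_1(\zeta,\bar\zeta/\zeta,P)\overline{P_\zeta}$,
where $H_0,H_1$ are smooth and $O(\eps)$ in $\CC^2$. As $W^{1,4}$ embeds in
$\CC(\bar\Delta)$, the map $H$ is smooth from this neighbourhood into $L^4$, and
$H$, $DH$, $D^2H$ are $O(\eps)$. Hence
$$
P\longmapsto(w,\bar w)+R\,H(P)
$$
is a contraction of the closed ball of radius $\delta$ about $(w,\bar w)$. Its
fixed point $P_w$ is smooth in $w$ by the implicit function theorem.
Differentiating the fixed point equation shows that $P_w-(w,\bar w)$ and its
first two derivatives in $w$ are $O(\eps)$.

Put $X_w=K(P_w)$. The estimates carry over, since $K(w,\bar w)=(w,\bar w)$. The
pair $(\zeta u_w,g_w)$ lies in $W^{1,4}$ and solves (\ref{system}), so it is
smooth on $\Delta$ by (F2). It satisfies (\ref{conormal}) with $c=|g_w|$, and
$f_w(\bar\Delta)\subset\bar\B$ by Lemma~\ref{schwarz}.
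\end{proof}

\section{Uniqueness of stationary discs}

\subsection{A comparison lemma}
In the next lemma no bound on $g$ is assumed.

\begin{lemma}\label{compare}
Let $X=(u,g)$ and $X'=(u',g')$ be continuous on $\bar\Delta$ and smooth on
$\Delta\setminus\{0\}$, and let both satisfy \eqref{inner} and
\eqref{reflection}. Assume that $|u|,|u'|\le3$ and $|g'|\le2$ on $\bar\Delta$,
and that $|u-u'|\le4|g-g'|$ on $\partial\Delta$. If $X\not\equiv X'$, then
$$
\Re\,\bigl[(g-g')\cdot(h(X)-h(X'))\bigr]>0\quad\text{everywhere on }\Delta .
$$
\end{lemma}

\begin{proof}
Let $\eta$ be a local branch of $\sqrt\zeta$, and put
$$
Z=(\eta,u,u',g'),\qquad Y=(a,b)=(u-u',\,g-g').
$$
The expression in brackets equals
$$
Q(Z,Y)=(b\cdot u)^2+(g'\cdot a)(b\cdot u)+(g'\cdot u')(b\cdot a),
$$
a holomorphic polynomial which is homogeneous of degree $2$ in $Y$. Define
$$
\phi(Z,Y)=\tfrac1{500}(1+|Z|^2)\,|Y|^2-\Re Q(Z,Y).
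$$
Along the two solutions, $U=\phi(Z,Y)$ does not depend on the branch $\eta$. It
is continuous on $\bar\Delta$ and smooth on $\Delta\setminus\{0\}$.

\smallskip
\noindent{\bf Step 1: $U\le0$ on $\partial\Delta$.} There $Q=|b|^2$ by
(\ref{reflection}), while $1+|Z|^2\le24$ and $|Y|^2\le17|b|^2$.

\smallskip
\noindent{\bf Step 2: the equation for $(Z,Y)$.} In the coordinate $\eta$,
equation (\ref{inner}) becomes
$$
X_{\bar\eta}=\bar\eta\,E(\eta^2,\bar\eta^2/\eta^2,X)\,
\overline{(2u+\eta u_\eta)}=:F(\eta,X)\,\overline{(1,u_\eta)} .
$$
The derivatives of $\bar\eta^2/\eta^2$ are $O(1/|\eta|)$, and the factor
$\bar\eta$ compensates for this. So for $0<|\eta|\le1$ and bounded $X$, the
functions $F$ and $D_XF$ are $O(\eps)$, together with their first derivatives in
$(\eta,X)$. Since $F$ is affine in $g$,
$$
F(\eta,X)-F(\eta,X')=D_gF(\eta,u)\,b+\int_0^1D_uF(\eta,u'+sa,g')\,a\,ds
=:\Gamma(Z)Y
$$
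is real linear in $Y$, with coefficients depending only on $Z$. Thus
\begin{equation}\label{difference}
Y_{\bar\eta}=F(\eta,X')\,\overline{(0,a_\eta)}
+\bigl(\Gamma(Z)Y\bigr)\,\overline{(1,u_\eta)} .
\end{equation}
Note that $1=\eta_\eta$ is a component of $Z_\eta$, and that the equations for
$\eta,u,u',g'$ involve only $Z$. Also, (\ref{difference}) is unchanged when $Y$
is divided by a constant $\sigma>0$. Hence $V=(Z,Y/\sigma)$ solves a system
$V_{\bar\eta}=M(V)\overline{V_\eta}$ with $M$ independent of $\sigma$. On the
set where $0<|\eta|\le1$, $|Z|\le5$ and $|Y|\le1$, both $M$ and $DM$ are
$O(\eps)$.

\smallskip
\noindent{\bf Step 3: $U$ is subharmonic.} The function $\Re Q$ is
pluriharmonic, so
$$
500\,L_\phi(\xi)=|\xi_Y|^2+|\xi_Z\otimes Y+Z\otimes\xi_Y|^2 .
$$
This is positive definite when $Y\ne0$. By compactness there is
$\kappa=\kappa(n)>0$ such that $L_\phi(\xi)\ge\kappa|\xi|^2$ for $|Z|\le5$,
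$|Y|=1$. Take $\zeta_0\in\Delta\setminus\{0\}$ with $\sigma=|Y(\zeta_0)|>0$. Then
$U=\sigma^2\phi(V)$ and $|V_\eta|\ge1$, so Lemma~\ref{levi} gives, at $\zeta_0$,
$$
U_{\eta\bar\eta}\ge\sigma^2\bigl(\kappa-O(\eps)\bigr)|V_\eta|^2>0 .
$$
Thus $U_{\zeta\bar\zeta}>0$ off the origin wherever $Y\ne0$. On the interior of
$\{Y=0\}$ we have $U=0$. By continuity $U_{\zeta\bar\zeta}\ge0$ on all of
$\Delta\setminus\{0\}$, and the origin is removable since $U$ is continuous.

\smallskip
Suppose now that $\Re Q\le0$ at some point of $\Delta$. Then $U\ge0$ at that
point, so $U\equiv0$ by Step~1 and the maximum principle. The strict inequality
of Step~3 forces $Y\equiv0$.
\end{proof}

\subsection{Determination of all centred discs}

\begin{proposition}\label{unique}
Every centred stationary pair has the form $(f_w,sg_w)$ with $w\in\SS$ and
$s\in\R\setminus\{0\}$.
\end{proposition}

\begin{proof}
Let $X=(u,g)$ correspond to the pair, so that $|u|\le3$ by Lemma~\ref{schwarz}.
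We first apply Lemma~\ref{compare} with $X'=(u,0)$. It gives
$\Re\,[(g\cdot u)^2]>0$ on $\Delta$. Hence $g(0)\ne0$, and $\Re\,(g\cdot u)$ has
no zero in $\Delta$. After multiplying $g$ by a real constant, we may assume that
$|g(0)|=1$ and $\Re\,(g\cdot u)>0$ on $\Delta$. Then $c\ge0$ in (\ref{conormal}),
that is, $g=|g|\bar u$ on $\partial\Delta$.

Now take $X'=X_w$ with $w=\overline{g(0)}$. By Proposition~\ref{exist},
$\frac12\le|g'|\le2$. On $\partial\Delta$ we have $g'=|g'|\bar u'$, so
$$
\tfrac12|u-u'|\le\bigl||g'|\bar u-g'\bigr|\le\bigl||g'|-|g|\bigr|+|g-g'|
\le2|g-g'| .
$$
Lemma~\ref{compare} applies again. Its inequality fails at $\zeta=0$, because
$g(0)=g'(0)$. Hence $X=X_w$.
\end{proof}

\begin{corollary}\label{rotation}
For $w\in\SS$ and $\theta\in\R$ one has
$f_w(e^{i\theta}\zeta)=f_{e^{i\theta}w}(\zeta)$.
\end{corollary}

\begin{proof}
By (\ref{moebius}), the pair
$(f_w(e^{i\theta}\zeta),e^{-i\theta}g_w(e^{i\theta}\zeta))$ is stationary, so it
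equals some $(f_{w'},sg_{w'})$. Its factor $c$ in (\ref{conormal}) is positive,
so $s>0$. Evaluating the lifts at $0$ gives $s=1$ and $w'=e^{i\theta}w$.
\end{proof}

\section{The foliation and the Riemann map}

\subsection{Foliation by stationary discs}
By Corollary~\ref{rotation}, the formula
$$
\Phi(\zeta w)=f_w(\zeta),\qquad w\in\SS,\ \zeta\in\bar\Delta,
$$
defines a continuous map $\Phi:\bar\B\to\bar\B$ with $\Phi(0)=0$ and
$\Phi(\SS)\subset\SS$.

\begin{proposition}\label{foliation}
The map $\Phi$ is a homeomorphism of $\bar\B$ and a smooth diffeomorphism of
$\bar\B\setminus\{0\}$.
\end{proposition}

\begin{proof}
In polar coordinates $\Phi(rw)=r\,u_w(r)$. By Proposition~\ref{exist}, the
derivatives of $\Phi$ of all orders in $w$ are continuous on $\SS\times\,]0,1]$.
Let $\partial_\theta$ be the vector field $w\mapsto iw$ on $\SS$. The
$J$-holomorphy of the discs $f_w$ says that
\begin{equation}\label{polar}
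\partial_r\Phi=-r^{-1}J(\Phi)\,\partial_\theta\Phi\qquad(0<r<1).
\end{equation}
Suppose that the derivatives of $\Phi$ of order at most $k$ in $r$, and of any
order in $w$, are continuous on $\SS\times\,]0,1]$. Then the same holds for the
right side of (\ref{polar}). Integrating in $r$, it holds for $\Phi$ with $k+1$
in place of $k$. So $\Phi$ is smooth on $\bar\B\setminus\{0\}$.

For $\xi$ tangent to $\SS$ at $w$, the vector $d\Phi_{rw}(\xi)$ is the derivative
of $w\mapsto u_w(r)$ along $\xi$, which is $\xi+O(\eps)|\xi|$. Then (\ref{polar})
gives $d\Phi_{rw}(w)=-J(\Phi)\,d\Phi_{rw}(iw)=w+O(\eps)$. Thus
$\|d\Phi-\mathrm{Id}\|\le\frac12$ on $\bar\B\setminus\{0\}$, and
$\Phi-\mathrm{Id}$ is $\frac12$-Lipschitz on the convex set $\bar\B$. In
particular $\Phi$ is injective, with invertible differential off the origin.

By invariance of domain $\Phi(\B)$ is open, hence contained in $\B$. It is closed
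in $\B$ because $\Phi(\SS)\subset\SS$. So $\Phi(\B)=\B$, and
$\Phi(\bar\B)=\bar\B$ by compactness.
\end{proof}

\subsection{The indicatrix}
The tangent vector of $f_w$ at the origin is $u_w(0)$. For $r\ge0$ and $w\in\SS$
put $\Lambda(rw)=r\,u_w(0)$. By Corollary~\ref{rotation},
$\Lambda(\zeta z)=\zeta\Lambda(z)$ for all $\zeta\in\C$. By
Proposition~\ref{exist}, $\Lambda$ is smooth off the origin with
$d\Lambda=\mathrm{Id}+O(\eps)$. So $\Lambda-\mathrm{Id}$ is a contraction of
$\C^n$. Hence $\Lambda$ is a homeomorphism of $\C^n$ and a smooth diffeomorphism
of $\C^n\setminus\{0\}$.

The domain $\Omega_J=\Lambda(\B)$ is circled. Its boundary $\Lambda(\SS)$ is the
\emph{indicatrix}, the set of tangent vectors at $0$ of centred stationary discs.
It is $\CC^2$-close to $\SS$, hence strongly convex.

\begin{definition}
The \emph{Riemann map} of $J$ is
$\Psi_J=\Lambda\circ\Phi^{-1}:\bar\B\to\bar\Omega_J$.
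\end{definition}

Thus $\Psi_J$ sends the point $f(r)$ of a centred stationary disc to $r$ times
the tangent vector of $f$ at $0$. This is the map defined in \cite{CGS}.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $(J_\lambda)$ and $(J'_\lambda)$ be perturbations of $J_0$ on $\bar\B$. Let
$\lambda,\lambda'$ be sufficiently small, and put $J=J_\lambda$,
$J'=J'_{\lambda'}$. Then the centred stationary discs of $J$ foliate
$\bar\B\setminus\{0\}$, and the Riemann map has the following properties.
\begin{itemize}
\item[(a)] $\Psi_J$ is a smooth diffeomorphism from $\bar\B\setminus\{0\}$ onto
$\bar\Omega_J\setminus\{0\}$.
\item[(b)] For every stationary disc $f$ passing through the origin,
$\Psi_J\circ f$ is holomorphic in the standard sense. If $f$ is centred, then
$\Psi_J(f(\zeta))=\zeta f_\zeta(0)$.
\item[(c)] Let $\varphi$ be a $\CC^1$ diffeomorphism of $\bar\B$ which is
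$(J,J')$-holomorphic on $\B$ and fixes $0$. Then
$\varphi=\Psi_{J'}^{-1}\circ d\varphi_0\circ\Psi_J$.
\end{itemize}
\end{theorem}

\begin{proof}
The foliation and (a) follow from Propositions~\ref{unique} and \ref{foliation}
and the properties of $\Lambda$.

(b) A centred stationary disc is some $f_w$ by Proposition~\ref{unique}, and
$\Psi_J(f_w(\zeta))=\Lambda(\zeta w)=\zeta u_w(0)$. By (\ref{moebius}), any
stationary disc through the origin is a centred one composed with an automorphism
of $\Delta$.

(c) The cotangent lift of $\varphi$ is continuous over $\bar\B$,
$(\tilde J,\tilde J')$-holomorphic over $\B$, and complex linear on the fibres.
It preserves the conormal bundle of $\SS$. Hence $\varphi\circ f_w$ is a centred
stationary disc for $J'$. The map $d\varphi_0$ is complex linear, because
$J(0)=J'(0)=J_0$. Applying (b) to both structures gives
$$
\Psi_{J'}\bigl(\varphi(f_w(\zeta))\bigr)=\zeta\,d\varphi_0(u_w(0))
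=d\varphi_0\bigl(\Psi_J(f_w(\zeta))\bigr),
$$
and the discs $f_w$ cover $\bar\B$.
\end{proof}

As in \cite{CGS}, parts (a) and (c) give at once:

\begin{corollary}
A map $\varphi$ as in {\rm (c)} is smooth on $\bar\B$ and is determined by
$d\varphi_0$.
\end{corollary}

\begin{remark}\label{normal}
If $J(0)\ne J_0$, put $L=\frac12(\mathrm{Id}-J_0J(0))$, so that $LJ(0)=J_0L$. Let
$\chi(z)=z+\rho(z)(Lz-z)$, where $\rho$ is a fixed cutoff function supported in
$\B$ and equal to $1$ near $0$. For small $\lambda$ this is a diffeomorphism of
$\bar\B$, and the structures $\chi_*J_\lambda$ form a normalized perturbation.
So Theorem~\ref{main} holds for $\Psi_J=L^{-1}\circ\Psi_{\chi_*J}\circ\chi$, the
target now carrying the constant structure $J(0)$.
\end{remark}

The only smallness we have used is that of the $\CC^3$ norm of $A$, with a
threshold depending only on $n$. The straightening map $K$ is special to the
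sphere. For perturbations of general convex domains we refer to \cite{PS}, and
for Fefferman's theorem on general strictly pseudoconvex almost complex domains
to \cite{CGS3}.

\end{document}
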